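\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Laplacian flow with five-torus symmetry]{Laplacian Flow for Closed $G_2$-Structures: Long Time Behavior with Five-Torus Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that on a compact manifold $M^7$ the Laplacian flow of any closed $G_2$-structure with an effective $T^5$-symmetry exists for all time and converges exponentially to a flat structure. No smallness or special form of the initial data is assumed, and the statement fails for $T^4$. The proof rests on a maximum principle that holds for every infinitesimal symmetry of every compact solution.
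\end{abstract}
\maketitle

\section*{Introduction}
The Laplacian flow
\begin{equation}\label{Flow}
\frac{\partial}{\partial t}\sigma=\Delta_\sigma\sigma,\qquad d\sigma=0,\qquad \sigma(0)=\sigma_0
\end{equation}
was proposed in \cite{Br} as a way of deforming a closed $G_2$-structure to a torsion-free one. Bryant and Xu \cite{BX} proved that on a compact manifold it has a unique solution for a short time. The question behind their work is when this solution converges.

Lotay and Wei \cite{LW2} proved convergence for data close to a torsion-free structure; see \cite{LL} for a $C^0$ version. The results for large data that we know of concern structures of a special form. These come from K\"ahler metrics \cite{PS}, from spacelike submanifolds \cite{LaL}, or from hypersymplectic triples $(\omega_1,\omega_2,\omega_3)$ on a $4$-manifold $N$. In the last case
\begin{equation}\label{Hyp}
\sigma=d\theta^{123}-\textstyle\sum_i d\theta^i\wedge\omega_i\qquad\text{on }T^3\times N,
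\end{equation}
and (\ref{Flow}) becomes the hypersymplectic flow of Fine and Yao \cite{FY}. The work closest to ours is that of Huang, Wang and Yao \cite{HWY} and of Fine, He and Yao \cite{FHY}. They prove convergence modulo diffeomorphisms for structures (\ref{Hyp}) on $T^7$ that depend on one variable and have, respectively, a diagonal or a symmetric coefficient matrix.

We treat all closed $G_2$-structures that depend on two variables. Throughout, $M$ is compact and connected.

\begin{theorem}\label{Thm}
Let $\sigma_0$ be a closed $G_2$-structure on $M^7$ preserved by an effective action of $T^5$. Let $K\ge1$ be such that $|X|^2(p)\le K|X|^2(q)$, in the initial metric, for all $p,q\in M$ and all vector fields $X$ generated by the action. Then:
\begin{enumerate}
\item The solution of (\ref{Flow}) exists for all $t\geq0$. Its curvature and its torsion form $\tau$ satisfy
\[|{\rm Rm}|+|\nabla\tau|\le C/t,\]
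where $C$ depends only on $K$.
\item As $t\to\infty$, $\sigma(t)$ converges exponentially in every $C^k$ norm to a flat torsion-free $G_2$-structure in $[\sigma_0]$, and $M$ is a torus.
\end{enumerate}
\end{theorem}

No diffeomorphisms are needed in (2). On $T^7$ the theorem covers every definite $3$-form $\bar\sigma+d\beta$, where $\bar\sigma$ is constant and the $21$ coefficients of $\beta$ are arbitrary functions of two coordinates. Such a structure need not have associative $T^3$-orbits, as (\ref{Hyp}) does.

The number five cannot be lowered. The closed $G_2$-structure of Fern\'andez \cite{Fe} is invariant under a $4$-torus, but it lives on a nilmanifold with no Ricci-flat metric. Its flow, computed in \cite{Br}, does not converge.

The starting point is an estimate that needs only one symmetry.

\begin{theorem}\label{Max}
Let $\sigma(t)$ solve (\ref{Flow}) on $M$, and let $X$ be a vector field with $\mathcal L_X\sigma_0=0$. Then $\max_M|X|_{g(t)}$ is nonincreasing in $t$.
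\end{theorem}

For (\ref{Hyp}), the matrix $Q_{ij}=g(\partial_{\theta^i},\partial_{\theta^j})$ has determinant one \cite{FY}. Theorem \ref{Max} therefore gives the following bound, with no assumption on the torsion.

\begin{corollary}\label{Cor}
If $Q\le\lambda$ initially, then $\lambda^{-2}\le Q\le\lambda$ along the hypersymplectic flow on any compact $4$-manifold.
\end{corollary}

These results fall short of a general convergence criterion. The limits in Theorem \ref{Thm} are flat, so they do not have holonomy $G_2$, and we do not prove long time existence of the general hypersymplectic flow.

Here is how Theorem \ref{Thm} is proved. Let $G$ be the Gram matrix of five generators of the action, chosen orthonormal at one point at time zero. Theorem \ref{Max} bounds $G$ from above. The restriction of $\sigma$ to the orbits is a constant $3$-form of constant norm. This bounds $G$ from below, and it also shows that no two distinct values of $G$ are ordered as quadratic forms. A refinement of Theorem \ref{Max} then provides enough subsolutions of the heat equation to distinguish the values of $G$.

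To use these subsolutions we need a Harnack inequality, although the curvature is not yet controlled. We obtain one from two multi-moment maps $x=(x^1,x^2)$ of the action. They solve the heat equation and are global coordinates on the orbit space of the universal cover. In these coordinates the heat operator is uniformly parabolic and has no first order terms. The outcome is the following lemma.

\begin{lemma}\label{Lemma}
For each $K\geq 1$ and $\epsilon>0$ there is $\delta\in(0,1)$ with the following property. Suppose that the solution in Theorem \ref{Thm} exists on $[0,t_0]$. Then $G$, as a function of $(x,t)$, has oscillation at most $\epsilon$ on each cylinder
\[\{\,|x-x_0|<\delta\sqrt{t_0},\quad (1-\delta^2)t_0<t\le t_0\,\}.\]
\end{lemma}

Thus $G$ is constant on any blow-up limit, and this forces the limit to be flat.

Several ingredients have antecedents. Maximum principles for $Q$ in one space variable are used in \cite{HWY,FHY}, and the Type IIA flow has a related monotonicity for the norm of its $3$-form \cite{FPPZ}. Multi-moment maps are due to Madsen and Swann \cite{MS}. In the setting of \cite{LaL} they move by mean curvature flow. The use of a weak Harnack inequality on a family of scalar subsolutions follows Caffarelli \cite{Ca}. Torus actions on closed $G_2$-manifolds are studied in \cite{PR,YZ}.

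Section \ref{Prelim} collects the facts we quote and the identities satisfied by symmetries. Section \ref{MaxSec} proves Theorem \ref{Max} and constructs the subsolutions and the coordinates. Theorem \ref{Thm} is deduced from Lemma \ref{Lemma} in \S\ref{Proof}, and the lemma is proved in \S\ref{ProofLemma}.

\section{Closed $G_2$-structures with symmetry}\label{Prelim}
Our conventions are those of \cite{Br}. Forms are normed so that the $e^{i_1\dots i_k}$ with $i_1<\dots<i_k$ are orthonormal.

\subsection{Adapted frames}
An orthonormal frame $e_1,\dots,e_7$ at a point is \emph{adapted} if
\begin{equation}\label{Std}
\sigma=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\end{equation}
The group $G_2$ is transitive on orthonormal pairs. So any two members of an adapted frame can be prescribed. The cross product, defined by $g(u\times v,w)=\sigma(u,v,w)$, satisfies $|u\times v|=|u\wedge v|$. We also have
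\begin{equation}\label{Alg}
*(u\hook\sigma)=u^\flat\wedge*\sigma,\qquad (u\hook\sigma)\wedge\sigma=2u^\flat\wedge*\sigma.
\end{equation}

\subsection{The Laplacian flow}
Let $\sigma$ be closed. Its torsion is the $2$-form $\tau=d^*\sigma$. This form is orthogonal to every $u\hook\sigma$, and
\[d{*\sigma}=\tau\wedge\sigma=-{*\tau},\qquad {\rm Scal}=-\tfrac12|\tau|^2 .\]
The flow is $\partial_t\sigma=d\tau$. Along it the volume is nondecreasing, and (\cite[\S6]{Br}, \cite[\S3]{LW1})
\begin{align}
(\partial_tg)(u,u)&=-2{\rm Ric}(u,u)+|u\hook\tau|^2-\tfrac13|\tau|^2|u|^2,\label{Metric}\\
\frac{d}{dt}\int_M|\tau|^2&=\int_M\left(\tfrac23|\tau|^4-2|d\tau|^2\right).\label{Energy}
\end{align}
We write $\square=\partial_t-\dv\nabla$ for the heat operator of $g(t)$ on functions.

Put $T=-\frac12\tau$ and $\Lambda=(|{\rm Rm}|^2+|\nabla T|^2)^{1/2}$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{LW1}}]\label{Shi}
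Let $\sigma(t)$ solve (\ref{Flow}) on a compact manifold. If $\Lambda\le A$ for $0\le t\le 1/A$, then
\[|\nabla^k{\rm Rm}|+|\nabla^{k+1}T|\le C_kA\,t^{-k/2}\qquad (0<t\le 1/A),\]
with $C_k$ depending only on $k$. If the maximal existence time is finite, then $\Lambda$ is unbounded.
\end{theorem}

\subsection{Identities for symmetries}
A \emph{symmetry} is a time-independent vector field $X$ with $\mathcal L_X\sigma=0$. It is a Killing field and preserves $\tau$. By the uniqueness theorem of \cite{BX}, a symmetry of $\sigma_0$ is a symmetry of every $\sigma(t)$.

The next proposition is local, so it holds for solutions on noncompact manifolds too. The identity (\ref{Curl}) is known; see \cite[\S2.7]{DGK}.

\begin{proposition}\label{Ident}
Let $X,Y$ be commuting symmetries of a solution of (\ref{Flow}). Then, for every tangent vector $u$,
\begin{align}
Y\hook dX^\flat&=-d\big(g(X,Y)\big),\label{Mixed}\\
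\langle dX^\flat,u\hook\sigma\rangle&=\tau(X,u),\label{Curl}\\
\square|X|^2&=-|dX^\flat|^2+|X\hook\tau|^2-\tfrac13|\tau|^2|X|^2.\label{Bochner}
\end{align}
Moreover, the $1$-form $\alpha=\sigma(X,Y,\cdot)$ satisfies
\begin{equation}\label{Moment}
d\alpha=0,\qquad \dv\alpha=\tau(X,Y),\qquad \partial_t\alpha=d\big(\tau(X,Y)\big).
\end{equation}
\end{proposition}

\begin{proof}
Equation (\ref{Mixed}) is Cartan's formula for $\mathcal L_YX^\flat=0$.

The form $X\hook\sigma$ is closed, so by (\ref{Alg}) $X^\flat\wedge*\sigma$ is closed. Hence $dX^\flat\wedge*\sigma=-X^\flat\wedge*\tau$. Wedging with $u^\flat$ gives (\ref{Curl}).

A Killing field satisfies $\dv\nabla|X|^2=|dX^\flat|^2-2{\rm Ric}(X,X)$. Subtracting this from (\ref{Metric}) gives (\ref{Bochner}).

The first and third equations in (\ref{Moment}) follow by applying Cartan's formula twice. For the second, note that $*\alpha=X^\flat\wedge Y^\flat\wedge*\sigma$. Since $Y^\flat\wedge*\sigma=*(Y\hook\sigma)$ is closed, we get $\dv\alpha=\langle dX^\flat,Y\hook\sigma\rangle=\tau(X,Y)$.
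\end{proof}

\subsection{Five-dimensional orbits}\label{Orbits}
Now let $\sigma_0$ be as in Theorem \ref{Thm}. Regard the Lie algebra $\ft$ of $T^5$ as a space of vector fields. For $X,Y,Z\in\ft$, the function $\sigma(X,Y,Z)$ is constant in space by Cartan's formula. It is constant in time by (\ref{Moment}), because $\tau(X,Y)$ is invariant. So it defines a fixed form $\gamma\in\Lambda^3\ft^*$.

Every $5$-plane is the span of $e_1,e_4,e_5,e_6,e_7$ for some adapted frame. The action is effective, so some orbit is $5$-dimensional. Choose such a frame for this orbit, at one point at time zero, and use it to identify $\ft$ with Euclidean $\R^5$. Then
\begin{equation}\label{Gamma}
\gamma=e^1\wedge(e^{45}+e^{67}),\qquad\text{and so}\qquad |X\hook\gamma|\ge|X|\ \text{ on }\R^5 .
\end{equation}
If $X\in\ft$ vanishes at a point of $M$, then $X\hook\gamma=0$, so $X=0$. Thus all orbits are $5$-dimensional.

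At each point and time, $G(X,Y)=g(X,Y)$ is therefore an inner product on $\ft$. It has an orthonormal basis in which $\gamma$ takes the form (\ref{Gamma}). In particular $|\gamma|_G^2=2$. Define
\[\mathcal K=\{G\in{\rm Sym}^2(\R^5)^*:\ 0<G\le K,\ \ |\gamma|^2_G=2\}.\]
This set depends only on $K$.

\begin{lemma}\label{Order}
\begin{enumerate}
\item Every $G\in\mathcal K$ satisfies $G\ge(2K^2)^{-1}$. Hence $\mathcal K$ is compact.
\item If $G,H\in\mathcal K$ and $G\le H$, then $G=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a basis in which $G={\rm diag}(\lambda_a)$,
\begin{equation}\label{Norm}
2=\sum_{a<b<c}\frac{\gamma_{abc}^2}{\lambda_a\lambda_b\lambda_c}.
\end{equation}
For (1), take the basis orthonormal in $\R^5$ and keep only the terms containing a given index $a$. By (\ref{Gamma}) they sum to at least $1/(\lambda_aK^2)$.

For (2), take the basis orthonormal for $H$. Then all $\lambda_a\le1$ and $\sum_{a<b<c}\gamma_{abc}^2=2$. So (\ref{Norm}) forces $\lambda_a=\lambda_b=\lambda_c=1$ whenever $\gamma_{abc}\ne0$. By (\ref{Gamma}), every index occurs in such a triple.
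\end{proof}

\section{The maximum principle}\label{MaxSec}
\subsection{The length of a symmetry}
Let $X$ be a symmetry of any solution, and put $F=dX^\flat$. At a point where $X\ne0$, choose an adapted frame such that $e_1=X/|X|$ and $X\hook\tau$ is a multiple of $e^2$.

The form $\tau$ is orthogonal to $e_3\hook\sigma=e^{12}-e^{47}-e^{56}$. Thus $\tau_{12}=\tau_{47}+\tau_{56}$, which gives $|\tau|^2\ge\frac32\tau_{12}^2$. In other words,
\[\tfrac13|\tau|^2|X|^2\ge\tfrac12|X\hook\tau|^2.\]
Next, $e_2\hook\sigma=\beta-e^{13}$ with $\beta=e^{46}-e^{57}$. Write
\[F=\tfrac12y\,\beta+F^\perp,\qquad F^\perp\perp\beta,\qquad v=F_{13}.\]
Then $|F|^2=\frac12y^2+|F^\perp|^2$, and (\ref{Curl}) gives $|X\hook\tau|=|y-v|$. Substituting in (\ref{Bochner}), we find
\begin{equation}\label{Key}
\square|X|^2\le-|F|^2+\tfrac12(y-v)^2=-|F^\perp|^2-yv+\tfrac12v^2 .
\end{equation}
The terms in $y^2$ have cancelled exactly. Finally, (\ref{Mixed}) with $Y=X$ gives
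\begin{equation}\label{v}
|v|\le|e_1\hook F|=\frac{\big|d|X|^2\big|}{|X|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Max}]
We may assume $X\not\equiv0$. At a spatial maximum of $|X|^2$ we have $v=0$ by (\ref{v}). Then (\ref{Key}) gives $\partial_t|X|^2\le\square|X|^2\le0$ there. This holds at every maximum point at every time, so the maximum is nonincreasing.
\end{proof}

\subsection{Subsolutions}
From now on $\sigma(t)$ is the solution in Theorem \ref{Thm}. By Theorem \ref{Max} and the definition of $K$, the matrix $G$ takes values in $\mathcal K$ as long as the flow exists.

Away from critical points, the term $yv$ in (\ref{Key}) can have either sign. We absorb it by using a convex function of the whole matrix $G$.

\begin{proposition}\label{Sub}
For every $H\in\mathcal K$ and every integer $p\ge16K^6+2$,
\[\square\,\tr\big((H^{-1}G)^p\big)\le0 .\]
\end{proposition}

\begin{proof}
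Fix a point and a time. Let $0\neq X\in\ft$, and keep the notation above. Let $m$ be the maximum of $|u\hook F|$ over unit vectors $u$ tangent to the orbit. Note that $|v|\le m$.

The orbit has dimension five, so one such $u$ lies in the span of $e_4,\dots,e_7$. For this vector $|u\hook\beta|=1$, and hence $\frac12|y|\le m+|F^\perp|$. Now (\ref{Key}) gives
\begin{equation}\label{Drift}
\square|X|^2\le-|F^\perp|^2+2|v||F^\perp|+2m|v|+\tfrac12v^2\le2m|v|+\tfrac32v^2\le4m|v|.
\end{equation}

Choose an $H$-orthonormal basis $X_a$ of $\ft$ in which $G={\rm diag}(\lambda_a)$ at the given point and time. By Lemma \ref{Order}, $\lambda_a/\lambda_b\le4K^6$. Put $D_a^2=\sum_b|dG_{ab}|^2$. For $X=X_a$, equation (\ref{Mixed}) gives
\[m^2\le\sum_b\frac{|dG_{ab}|^2}{\lambda_b}\le\frac{4K^6D_a^2}{\lambda_a}.\]
Combining this with (\ref{v}) and (\ref{Drift}), we obtain
\begin{equation}\label{Diag}
\lambda_a\,\square G_{aa}\le8K^3D_a|dG_{aa}|\le D_a^2+16K^6|dG_{aa}|^2 .
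\end{equation}
In this basis the function to be estimated is $\tr G^p$, and
\[\frac1p\,\square\tr G^p=\sum_a\lambda_a^{p-1}\square G_{aa}-\sum_{a,b}\Big(\sum_{j=0}^{p-2}\lambda_a^j\lambda_b^{p-2-j}\Big)|dG_{ab}|^2 .\]
The sum over $j$ is at least $\lambda_a^{p-2}$, and it equals $(p-1)\lambda_a^{p-2}$ when $b=a$. Therefore
\[\frac1p\,\square\tr G^p\le\sum_a\lambda_a^{p-2}\Big(\lambda_a\square G_{aa}-D_a^2-(p-2)|dG_{aa}|^2\Big),\]
which is nonpositive by (\ref{Diag}).
\end{proof}

\subsection{Moment coordinates}
Let $\widetilde M$ be the universal cover of $M$. In the basis of $\ft$ fixed in \S\ref{Orbits}, put
\[P_1=\tfrac12(e_4\wedge e_6-e_5\wedge e_7),\qquad P_2=-\tfrac12(e_4\wedge e_7+e_5\wedge e_6).\]
Regard these as bivector fields on $M$, and let $\alpha^i=\sigma(P_i,\cdot)$. Choose a primitive $x^i(\cdot,0)$ of $\alpha^i(0)$ on $\widetilde M$, and set
\begin{equation}\label{x}
x^i(\cdot,t)=x^i(\cdot,0)+\int_0^t\tau(P_i)\,ds .
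\end{equation}
By (\ref{Moment}), $dx^i=\alpha^i$ and $\square x^i=0$. A deck transformation changes $x=(x^1,x^2)$ by a constant that does not depend on $t$.

\begin{proposition}\label{Coord}
\begin{enumerate}
\item The eigenvalues of $a^{ij}=\langle\alpha^i,\alpha^j\rangle$ lie between $(4K^4)^{-1}$ and $K^2$.
\item For each $t$, the map $x:\widetilde M\to\R^2$ is a surjective submersion. Each fibre is connected and projects into a single orbit.
\item Every smooth invariant function $f$ of space and time is a smooth function of $(x,t)$, and
\begin{equation}\label{L}
\square f=\frac{\partial f}{\partial t}\Big|_x-a^{ij}\frac{\partial^2f}{\partial x^i\partial x^j}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W\subset\ft$ be the span of $e_4,\dots,e_7$. It is determined by $\gamma$, as the set of $X$ with $(X\hook\gamma)^2=0$. So is its orientation, which is given by $(Z\hook\gamma)^2$ for any $Z\notin W$. Hence at \emph{every} point and time there is an adapted frame in which $W$ is the oriented span of $e_4,\dots,e_7$.

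The forms $e^{45}+e^{67}$, $e^{46}-e^{57}$ and $-e^{47}-e^{56}$ in (\ref{Std}) are an orthogonal basis of the self-dual forms on $W$, each of squared norm $2$. Thus for $P\in\Lambda^2W$ we have $|\sigma(P,\cdot)|^2=2|P^+|_G^2$, where $P^+$ is the self-dual part. It follows that
\[2\,{\rm vol}_{G|_W}(P\wedge P)\le|\sigma(P,\cdot)|^2\le2|P|_G^2 .\]
Take $P=c_1P_1+c_2P_2$ with $c_1^2+c_2^2=1$. In the fixed basis of $\ft$ we have $|P|^2=\frac12$ and $P\wedge P=\frac12e_4\wedge e_5\wedge e_6\wedge e_7$. Since $(2K^2)^{-1}\le G\le K$, this proves (1).

By (\ref{Gamma}), $\gamma(P_i,\cdot)=0$, so the $\alpha^i$ vanish on the orbits. Thus $x$ is a submersion whose fibres are tangent to the lifted orbits. By (1), the lift of a constant vector field on $\R^2$, taken orthogonal to the fibres, is bounded and hence complete. The time-one flows of these lifts identify $\widetilde M$ with the product of $\R^2$ and one fibre. As $\widetilde M$ is connected, this proves (2).

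The first claim in (3) follows from (2). Equation (\ref{L}) follows from the chain rule and $\square x^i=0$.
\end{proof}

\section{Proof of Theorem \ref{Thm} assuming Lemma \ref{Lemma}}\label{Proof}
\subsection{Long time existence}
By Theorem \ref{Shi}, it suffices to prove that $t\Lambda\le C(K)$ wherever the solution exists.

Suppose this fails. Then there are solutions $(M_i,\sigma_i)$ as in the theorem, all with the same $K$, and points $(p_i,t_i)$ such that
\[t_i\Lambda(p_i,t_i)=\max_{M_i\times[0,t_i]}t\Lambda\longrightarrow\infty .\]
Parabolic rescaling changes neither $K$ nor $t\Lambda$. So we may assume that $\Lambda(p_i,t_i)=1$. Then $t_i\to\infty$, and $\Lambda\le2$ on $M_i\times[t_i/2,t_i]$. We make the choices of \S\ref{Orbits} after this rescaling.

By Theorem \ref{Shi} and the identity $|\tau|^2=-2\,{\rm Scal}$, the curvature, the torsion and all their covariant derivatives are uniformly bounded for $t\in[t_i-1,t_i]$. The exponential map of $g_i(t_i)$ at $p_i$ is a local diffeomorphism on a ball $B\subset\R^7$ whose radius is independent of $i$. Pull back by this map, and translate time so that $t_i$ becomes $0$. The usual estimates in normal coordinates (see \cite{Ha2}, \cite[\S7]{LW1}) give a subsequence that converges smoothly on compact subsets of $B\times[-1,0]$. No injectivity radius bound on $M_i$ is needed for this. The limit is a solution $\sigma_\infty$ with $\Lambda(0,0)=1$.

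The five basis fields of $\ft$ have length at most $\sqrt K$. They are Killing fields, so they satisfy $\nabla^2X={\rm Rm}*X$, and all their derivatives are bounded as well. Passing to a further subsequence, they converge to commuting symmetries of $\sigma_\infty$. These are pointwise independent by Lemma \ref{Order}.

By Proposition \ref{Coord}(1) and (\ref{x}), both $|dx|$ and $|\partial_tx|$ are uniformly bounded on $B\times[-1,0]$. Since $t_i\to\infty$, for each fixed $\epsilon$ the image of this set eventually lies in one of the cylinders of Lemma \ref{Lemma}, with $t_0=t_i$. Hence the Gram matrix of the limiting fields is constant in space and time.

Let $X$ be one of these fields. By (\ref{Mixed}), the kernel of $dX^\flat$ contains all five of them. So $dX^\flat=f\,n_1^\flat\wedge n_2^\flat$, where $n_1,n_2$ is an orthonormal basis of their orthogonal complement. Then (\ref{Curl}) gives
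\[|X\hook\tau|=|f|\,|n_1\times n_2|=|dX^\flat|.\]
Now (\ref{Bochner}) reads $0=-\frac13|\tau|^2|X|^2$. Thus $\tau=0$, and in turn $dX^\flat=0$.

The five fields are therefore parallel, and so are their cross products. Together they span the tangent space, because $e_4\times e_6=e_2$ and $e_4\times e_7=-e_3$. So $\sigma_\infty$ is flat and torsion-free. This contradicts $\Lambda(0,0)=1$ and proves (1).

\subsection{Convergence}
We first bound the diameter. The orbits have uniformly bounded diameter, since $G\le K$. Let $D\subset\R^2$ be a disc containing the image under $x(\cdot,0)$ of a compact fundamental domain in $\widetilde M$. The translates of $D$ by the periods of $x$ cover $\R^2$, and these periods do not depend on $t$. So any two points of $M$ have lifts whose images under $x(\cdot,t)$ lie in $D$.

Lift the segment between these two images orthogonally to the fibres, starting at the first point. By Proposition \ref{Coord}, this gives a path of bounded length from the first point to the orbit of the second. Hence the diameter of $g(t)$ is bounded.

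For $t\ge1$, the curvature, the torsion and all their derivatives are bounded, by (1) and Theorem \ref{Shi}. The volume is bounded below. The metrics $g(t)$, $t\ge1$, are thus precompact in the smooth Cheeger--Gromov topology, with limits on $M$. In particular, they satisfy uniform Sobolev and interpolation inequalities. Also, the first positive eigenvalue of their Hodge Laplacians on $2$-forms is at least some $\mu>0$. Indeed, the eigenvalues vary continuously with the metric, and the multiplicity of zero is always $b_2(M)$.

The form $\tau=d^*\sigma$ is coexact, so $\int|d\tau|^2\ge\mu\int|\tau|^2$. By (1), $|\tau|^2\le C/t$. Hence (\ref{Energy}) gives
\[\frac{d}{dt}\int_M|\tau|^2\le\Big(\frac Ct-2\mu\Big)\int_M|\tau|^2 .\]
So $\tau$ decays exponentially in $L^2$. By interpolation, each $\sup|\nabla^k\tau|$ decays exponentially too.

Now $\partial_t\sigma=d\tau$, and $\partial_tg$ is a linear algebraic function of $d\tau$. Integrating in time as in \cite[\S14]{Ha1}, we see that the metrics $g(t)$ are uniformly equivalent, and that $\sigma(t)$ converges exponentially in every $C^k$ norm to a $G_2$-structure in $[\sigma_0]$. The limit is torsion-free, and it is flat by (1).

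Killing fields on a compact flat manifold are parallel. As above, the fields in $\ft$ and their cross products then span $TM$ by parallel fields. So the holonomy is trivial and $M$ is a torus. \qed

\section{Proof of Lemma \ref{Lemma}}\label{ProofLemma}
Translate $(x_0,t_0)$ to the origin, and write
\[\mathcal Q_r=B_r\times(-r^2,0],\qquad \mathcal Q_r'=B_r\times(-3r^2,-2r^2)\]
for cylinders in $\R^2\times\R$. We use the weak Harnack inequality in the following form.

\begin{theorem}[Krylov--Safonov \cite{KS}; see also {\cite[Chapter VII]{Li}}]\label{Harnack}
For $\nu,\theta\in(0,1)$ there is $\rho>0$ with the following property. Let $a^{ij}(x,t)$ be symmetric, with eigenvalues in $[\nu,\nu^{-1}]$. Let $u\ge0$ be smooth, with $\partial_tu-a^{ij}\partial_i\partial_ju\ge0$ on $\mathcal Q_{2r}$. If $u\ge h$ on a subset of $\mathcal Q_r'$ of measure at least $\theta|\mathcal Q'_r|$, then $u\ge\rho h$ on $\mathcal Q_r$.
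\end{theorem}

By Proposition \ref{Coord}, this applies to $\square$ on invariant functions, with $\nu=(4K^4)^{-1}$.

\subsection{A finite family of subsolutions}
Let $G,H\in\mathcal K$ be distinct. By Lemma \ref{Order}(2), $H^{-1}G$ has an eigenvalue greater than $1$. So for some integer $p\ge16K^6+2$, the function
\[N(A)=\tr\big((H^{-1}A)^p\big)\]
satisfies $N(G)>6=N(H)+1$. For this fixed $N$, the inequality $N(G')>N(H')+1$ persists for $(G',H')$ near $(G,H)$.

The set of pairs in $\mathcal K\times\mathcal K$ with $|G-H|\ge\epsilon/2$ is compact. Hence there are finitely many functions $N_1,\dots,N_\ell$ of this form, with $\ell\geq 1$, such that for all $G,H\in\mathcal K$,
\begin{equation}\label{Separate}
N_j(G)\le N_j(H)+1\ \text{ for all }j\quad\Longrightarrow\quad|G-H|<\epsilon/2 .
\end{equation}
They depend only on $K$ and $\epsilon$. So does a constant $b$ with $0\le N_j\le b$ on $\mathcal K$. By Proposition \ref{Sub}, each $N_j(G)$ is a subsolution of the heat equation.

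\subsection{Choice of scale}
Let $\rho$ be given by Theorem \ref{Harnack} with $\theta=1/(2\ell)$. Choose an integer $n>\ell b/\rho$, and set $\delta=2^{-n}$. For $0\le k\le n$ put
\[r_k=2^{-k}\sqrt{t_0},\qquad S_j(k)=\sup_{\mathcal Q_{r_k}}N_j(G).\]
Each $S_j$ is nonincreasing in $k$, and
\[\sum_{k=0}^{n-1}\sum_{j=1}^\ell\big(S_j(k)-S_j(k+1)\big)\le\ell b<n\rho .\]
So there is one $k<n$ such that $S_j(k)-S_j(k+1)<\rho$ for all $j$.

Put $r=r_{k+1}$ and $u_j=S_j(k)-N_j(G)$. Each $u_j$ is a nonnegative supersolution on $\mathcal Q_{2r}$, and $\inf_{\mathcal Q_r}u_j<\rho$. By Theorem \ref{Harnack} with $h=1$, the set $\{u_j\ge1\}$ fills less than the fraction $1/(2\ell)$ of $\mathcal Q'_r$. Hence there is a point of $\mathcal Q_r'$ at which all the $u_j$ are less than $1$. Let $H$ be the value of $G$ at that point.

Everywhere on $\mathcal Q_{2r}$ we now have
\[N_j(G)\le S_j(k)<N_j(H)+1\qquad(j=1,\dots,\ell).\]
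By (\ref{Separate}), $|G-H|<\epsilon/2$ on $\mathcal Q_{2r}$. This cylinder contains $\mathcal Q_{\delta\sqrt{t_0}}$, and the lemma follows. \qed

\begin{thebibliography}{99}
\bibitem{Br} R. Bryant, \emph{Some remarks on $G_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.
\bibitem{BX} R. Bryant and F. Xu, \emph{Laplacian flow for closed $G_2$-structures: short time behavior}, arXiv:1101.2004.
\bibitem{Ca} L. Caffarelli, \emph{Regularity theorems for weak solutions of some nonlinear systems}, Comm. Pure Appl. Math. 35 (1982), 833--838.
\bibitem{DGK} S. Dwivedi, P. Gianniotis and S. Karigiannis, \emph{Flows of $G_2$-structures, II: Curvature, torsion, symbols, and functionals}, arXiv:2311.05516.
\bibitem{FPPZ} T. Fei, D. H. Phong, S. Picard and X. Zhang, \emph{Geometric flows for the Type IIA string}, Camb. J. Math. 9 (2021).
\bibitem{Fe} M. Fern\'andez, \emph{An example of a compact calibrated manifold associated with the exceptional Lie group $G_2$}, J. Differential Geom. 26 (1987), 367--370.
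\bibitem{FHY} J. Fine, W. He and C. Yao, \emph{Convergence of the hypersymplectic flow on $T^4$ with $T^3$-symmetry}, arXiv:2404.15016.
\bibitem{FY} J. Fine and C. Yao, \emph{Hypersymplectic 4-manifolds, the $G_2$-Laplacian flow, and extension assuming bounded scalar curvature}, Duke Math. J. 167 (2018), 3533--3589.
\bibitem{Ha1} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.
\bibitem{Ha2} R. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.
\bibitem{HWY} H. Huang, Y. Wang and C. Yao, \emph{Cohomogeneity-one $G_2$-Laplacian flow on 7-torus}, arXiv:1709.02149.
\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR Izv. 16 (1981), 151--164.
\bibitem{LaL} B. Lambert and J. Lotay, \emph{Spacelike mean curvature flow}, J. Geom. Anal. 31 (2021).
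\bibitem{LL} C. Li and Y. Li, \emph{$C^0$ stability of torsion-free $G_2$ structures along the Laplacian flow}, arXiv:2611.26144.
\bibitem{Li} G. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{LW1} J. Lotay and Y. Wei, \emph{Laplacian flow for closed $G_2$ structures: Shi-type estimates, uniqueness and compactness}, Geom. Funct. Anal. 27 (2017), 165--233.
\bibitem{LW2} J. Lotay and Y. Wei, \emph{Stability of torsion-free $G_2$ structures along the Laplacian flow}, J. Differential Geom. 111 (2019), 495--526.
\bibitem{MS} T. B. Madsen and A. Swann, \emph{Multi-moment maps}, Adv. Math. 229 (2012), 2287--2309.
\bibitem{PS} S. Picard and C. Suan, \emph{Flows of $G_2$-structures associated to Calabi--Yau manifolds}, arXiv:2209.03411.
\bibitem{PR} F. Podest\`a and A. Raffero, \emph{On the automorphism group of a closed $G_2$-structure}, arXiv:1801.06674.
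\bibitem{YZ} C. Yao and Z. Zhou, \emph{Closed $G_2$-structures with $T^3$-symmetry and hypersymplectic structures}, arXiv:2601.13747.
\end{thebibliography}
\end{document}
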